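\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathbb{SO}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}

\title{A short proof of the TAP equations for\\ orthogonally invariant spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

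\begin{document}
\maketitle

\begin{abstract}
Fan, Li and Sen proved that, at high temperature, the magnetization of an Ising spin glass with orthogonally invariant couplings solves the TAP equations of Parisi and Potters up to a vanishing mean-square error. We give a short proof of their theorem. Integration by parts on the orthogonal group, with errors controlled by a Poincar\'e inequality for the Gibbs measure, produces two identities. Explicit test functions in these identities give the form of the TAP equations, the Gaussian law of the effective fields, and the R-transform in the Onsager term. The argument uses no message passing algorithm, no spherical integrals, and no formula for the free energy.
\end{abstract}

\section{Introduction}

Consider the Ising model with hamiltonian
\begin{equation}\label{eq:H}
H(\sigma)=\frac{\beta}{2}\sigma^\top J\sigma+h^\top\sigma,\qquad \sigma\in\{\pm1\}^n,
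\end{equation}
where $J$ is a symmetric matrix with prescribed eigenvalues and uniformly random eigenvectors. A semicircular spectrum corresponds to the Sherrington--Kirkpatrick (SK) model, and a spectrum supported on $\{\pm1\}$ to the random orthogonal model of \cite{MPR94}. Generalizing the equations of Thouless, Anderson and Palmer \cite{TAP77}, Parisi and Potters \cite{PP95} and Opper and Winther \cite{OW01} predicted that for small $\beta$ the magnetization approximately solves
\begin{equation}\label{eq:TAP}
m=\tanh\big(h+\beta Jm-\beta R(\beta(1-q_*))\,m\big).
\end{equation}
Here $R$ is the R-transform of the spectrum and $q_*$ is the replica-symmetric overlap.

This prediction was proved by Fan, Li and Sen \cite{FLS22}, who showed that an Approximate Message Passing (AMP) algorithm for solving \eqref{eq:TAP} converges to the magnetization. In this paper we derive \eqref{eq:TAP} directly, from the invariance of the law of $J$ under infinitesimal rotations.

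\subsection{Model and main result}

Let $\av{\cdot}$ be the average under the probability measure on $\{\pm1\}^n$ proportional to $e^{H(\sigma)}$.

\begin{Assumption}\label{as}
We have $J=O^\top DO$, and the following hold as $n\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item $O$ has the Haar distribution on $\SO(n)$.
\item $D=\diag(d_1,\dots,d_n)$ is non-random, and $n^{-1}\sum_i\delta_{d_i}$ tends weakly to a compactly supported law $\mu_D$. Writing $d_-<d_+$ for the extreme points of its support, $\max_i d_i\to d_+$ and $\liminf_n\min_i d_i>-\infty$.
\item $h\in\R^n$ is non-random, and $n^{-1}\sum_i\delta_{h_i}$ tends weakly to a law $\mu_H$.
\end{enumerate}
\end{Assumption}

These are the hypotheses of \cite{FLS22} with the moment conditions on $h$ omitted. Set
\[
G(z)=\int\frac{\mu_D(dx)}{z-x}\quad(z>d_+),\qquad R(z)=G^{-1}(z)-\frac1z\quad(0<z<G(d_+)),
\]
where $G(d_+)\in(0,\infty]$ is the limit from the right. Since $-G'\ge G^2$ by Cauchy--Schwarz,
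\begin{equation}\label{eq:Rprime}
R'(z)=\frac1{z^2}+\frac1{G'(G^{-1}(z))}\ge0 .
\end{equation}
With $\mathsf H\sim\mu_H$ and $\mathsf G\sim\mathcal N(0,1)$ independent, the replica-symmetric equation for $q_*\in[0,1)$ is
\begin{equation}\label{eq:fixed}
q_*=\E\tanh^2(\mathsf H+\sigma_*\mathsf G),\qquad \sigma_*^2=\beta^2q_*R'(\beta(1-q_*)).
\end{equation}
It is well defined whenever $\beta(d_+-d_-)<1$, because $G(d_+)\ge1/(d_+-d_-)$.

\begin{Theorem}\label{thm:main}
Under Assumption \ref{as}, there is $\beta_0>0$, determined by $\mu_D$ alone, with the following property. For every $\beta\in(0,\beta_0)$, equation \eqref{eq:fixed} has a unique solution $q_*$, and almost surely
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac1n\Big\|\av\sigma-\tanh\big(h+\beta J\av\sigma-\beta R(\beta(1-q_*))\av\sigma\big)\Big\|_2^2=0.
\end{equation}
More precisely, this holds for every $\beta>0$ such that $\beta(d_+-d_-)<1$ and \eqref{eq:fixed} has at most one solution.
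\end{Theorem}

The first assertion contains \cite[Theorem 1.1]{FLS22}. It follows from the second because \eqref{eq:fixed} is a contraction for small $\beta$ (Lemma \ref{lem:unique}).

\subsection{Related literature}

For the SK model at high temperature, there are proofs of the TAP equations by Talagrand \cite{Tal11}, Chatterjee \cite{Cha10}, and Adhikari, Brennecke, von Soosten and Yau \cite{ABvSY21}. Each uses the independence of the couplings. Our argument is closest to Chatterjee's. He obtains a Stein identity for the local field by Gaussian integration by parts, and deduces the TAP equations from the resulting limit law. We follow this plan, with rotations taking the place of Gaussian derivatives. Stein's method has also been applied to the effective fields of AMP in the SK model \cite{GSS23}.

For orthogonally invariant couplings, the high-temperature free energy was found by Bhattacharya and Sen \cite{BS16} when $h=0$, and by Fan and Wu \cite{FW24} in general. The latter work evaluates two moments of the partition function conditionally on the AMP iterates of \cite{CO19}, using the state evolution of \cite{Fan22}, spherical integrals and large deviations. The proof of Theorem \ref{thm:main} in \cite{FLS22} starts from this analysis and extends it to many replicas confined to a band around an AMP iterate. It also uses the Poincar\'e inequality of Bauerschmidt and Bodineau \cite{BB19} and concentration of Haar measure. Of these ingredients we retain only the last two.

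Two recent papers take other routes to the free energy. Fan, Misiakiewicz, Wang and Wen \cite{FMWW26} pass from AMP state evolution to a mean-field limit for Langevin dynamics, and identify overlaps and free energies from its long-time behavior. For Ising spins in a constant field, their condition is $\|\beta J\|_\op<1/2$. The preprint \cite{Ope26} gives a variational formula at all temperatures, through ultrametricity and a cavity computation. One of its steps uses Haar rotation identities to recover the overlaps within spectral subspaces from the total overlap, and our Lemma \ref{lem:spectral} is a high-temperature counterpart of that step. The technique of differentiating along the group and closing the resulting identity with a resolvent is classical in random matrix theory; see Pastur and Vasilchuk \cite{PV00}.

\subsection{Outline of the proof}

Write $m=\av\sigma$. Rather than fixing the Onsager coefficient in advance, we define it as the number $a$ for which the field $w=(\beta J-aI)\sigma$ is uncorrelated with $\sigma$ under the Gibbs measure, on average over sites and disorder. This choice is in the spirit of the linear response argument of \cite{OW01}. Let $y=\av w$.
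\begin{enumerate}[label=(\roman*)]
\item Rotating $J$ in the coordinate plane $(i,j)$ changes $H$ at rate $\sigma_iw_j-\sigma_jw_i$. Multiply this by $\sigma_j-m_j$ and average over $j$. Overlaps concentrate, so the first term disappears by the choice of $a$, and the second becomes a constant multiple of $w_i$. Invariance of Haar measure therefore gives integration-by-parts formulas for $w_i-y_i$ and for $y_i$ (Lemma \ref{lem:ibp}).
\item Exponential test functions in these formulas lead to two linear differential equations. One shows that $m$ is close to $\tanh(h+y)$. The other shows that a typical entry of $y$ is Gaussian.
\item Linear test functions built from a resolvent of $J$ express $a$ and the variance of this Gaussian through $R$ and $R'$. Together with (ii), this shows that the overlap solves \eqref{eq:fixed}.
\end{enumerate}

\section{Preliminaries}

Fix $\beta$ as in the last sentence of Theorem \ref{thm:main}. We work under the additional hypothesis that, for some $\kappa\in(0,1)$ and all large $n$,
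\begin{equation}\label{eq:width}
\beta\big(\max_id_i-\min_id_i\big)\le1-\kappa .
\end{equation}
This is automatic if $\min_id_i\to d_-$. Assumption \ref{as} also allows $o(n)$ outlying eigenvalues below $d_-$, and we cover that case in Section \ref{sec:outliers}.

\subsection{Concentration inequalities}

For a function $f$ of $\sigma$, write $\bar f=f-\av f$ and $\Var f=\av{\bar f^2}$. Let $\nabla_kf$ be half the difference between the values of $f$ at $\sigma_k=1$ and at $\sigma_k=-1$. The following inequality is due to \cite{BB19}. We include its short proof in Appendix \ref{app}.

\begin{Lemma}\label{lem:poincare}
Under \eqref{eq:width}, for every $O$, $h$ and $f$, we have $\Var f\le\kappa^{-1}\sum_k\av{(\nabla_kf)^2}$.
\end{Lemma}

Let $m=\av\sigma$, so that $\bs=\sigma-m$, and let $C=\av{\bs\bs^\top}$. For all $B\in\R^{n\times n}$ and $\theta\in\R^n$,
\begin{equation}\label{eq:gibbs}
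\|C\|_\op\le\frac1\kappa,\qquad \Var(\sigma^\top B\sigma)\le\frac{16n}{\kappa}\|B\|_\op^2,\qquad \log\av{e^{\theta^\top\bs}}\le\frac{\|\theta\|_2^2}{2\kappa}.
\end{equation}
The first bound is Lemma \ref{lem:poincare} for linear $f$. The second uses $\nabla_k(\sigma^\top B\sigma)=((B+B^\top)\sigma)_k-2B_{kk}\sigma_k$. In the third, the left side and its gradient vanish at $\theta=0$, and its Hessian is the covariance matrix in the field $h+\theta$, to which the first bound applies.

We also use Gromov's concentration inequality \cite[Theorem 4.4.27]{AGZ10}. There is a universal $c>0$ such that, if $n\ge3$ and $F:\SO(n)\to\R$ is $\ell$-Lipschitz in the Frobenius norm, then
\begin{equation}\label{eq:haar}
\PP\big(|F-\E F|\ge t\big)\le2e^{-cnt^2/\ell^2}\qquad\text{for all }t>0 .
\end{equation}
For bounded $\ell$, it follows that $F$ has variance $\cO(1/n)$, and by Borel--Cantelli that $F-\E F\to0$ almost surely.

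\subsection{The corrected local field}

Let $\tau=n^{-1}\Tr$, and let $\E$ average over $O$. Define
\begin{gather*}
\chi=\E\,\tau(C),\qquad q=1-\chi=\frac1n\E\|m\|_2^2,\qquad a=\frac{\E\,\tau(\beta JC)}{\chi},\\
W=\beta J-aI,\qquad w=W\sigma,\qquad y=Wm,\qquad v=-\tau(W),\qquad s=\frac{\E[m^\top y]}{n\chi}.
\end{gather*}
The numbers $\chi,q,a,v,s$ depend on $n$ but are not random. Since $C\succeq0$, the number $a$ lies between the extreme eigenvalues of $\beta J$, so $\|W\|_\op\le1-\kappa$. As $\chi\le1$, the resolvent
\begin{equation}\label{eq:Q}
Q=(\chi^{-1}I-W)^{-1}\qquad\text{satisfies}\qquad 0\prec Q\preceq\kappa^{-1}I .
\end{equation}

Moreover, $\chi$ is bounded away from $0$. Indeed, conditioning on all spins but $\sigma_i$ gives
\[
C_{ii}\ge\Big\langle\cosh^{-2}\Big(h_i+\sum_{j\ne i}W_{ij}\sigma_j\Big)\Big\rangle .
\]
For a uniformly random site $i$, the argument of $\cosh$ is tight as $n\to\infty$, because $h_i$ converges in law and the sum, which equals $w_i-W_{ii}\sigma_i$, has mean square at most $4$. Thus $\chi^{-1},a,v,s$ are all bounded.

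\subsection{Notation and conventions}

Constants $K$, and those implicit in $\cO(\cdot)$, do not depend on $n$ or $O$. We write $\bE$ for the average over $O$, over $\sigma$ drawn from the Gibbs measure, and over an independent uniform site $i$. Thus $\bE[u_i]=n^{-1}\sum_i\E\av{u_i}$. For functions $U,V$ of $(O,\sigma,i)$, and in particular for numbers,
\[
U\approx V\qquad\text{means}\qquad\bE|U-V|^2=\cO(1/n).
\]
This implies $\av U\approx\av V$. By Cauchy--Schwarz, it also implies $\bE[UY]\approx\bE[VY]$ whenever $\bE|Y|^2=\cO(1)$.

A \emph{spectral matrix} is a matrix $M=O^\top\Lambda O$ with $\Lambda$ non-random and diagonal and $\|\Lambda\|_\op=\cO(1)$. Spectral matrices commute and are closed under sums and products. They include $I$, $W$ and $Q$. For such $M$, set
\[
\chi_M=\E\,\tau(MC),\qquad q_M=\frac1n\E[m^\top Mm].
\]
Both are linear in $M$, and the definitions above read
\begin{equation}\label{eq:values}
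\chi_I=\chi,\qquad q_I=q,\qquad \chi_W=0,\qquad q_W=\chi s .
\end{equation}

\section{Proof of the main result}

We deduce Theorem \ref{thm:main} from four lemmas, all stated under \eqref{eq:width}. They are proved in Sections \ref{sec:conc}--\ref{sec:local}.

\begin{Lemma}\label{lem:lip}
The map $O\mapsto m/\sqrt n\in\R^n$ is $\cO(1)$-Lipschitz. So is $O\mapsto\av{\sigma^\top M\sigma}/n$, for each spectral matrix $M$.
\end{Lemma}

\begin{Lemma}\label{lem:spectral}
For each spectral matrix $M$, we have $\chi_M\approx\tau(MQ)$ and $q_M\approx(q/\chi^2-s)\,\tau(MQ^2)$.
\end{Lemma}

\begin{Lemma}\label{lem:tap}
We have $\bE\big[(m_i-\tanh(h_i+y_i))^2\big]=\cO(n^{-1/2})$.
\end{Lemma}

\begin{Lemma}\label{lem:gauss}
For each fixed $\theta\in\R$, we have $\bE\big[e^{\ii\theta(h_i+y_i)}\big]\approx e^{-s\theta^2/2}\,\bE\big[e^{\ii\theta h_i}\big]$.
\end{Lemma}

\subsection{Identifying the limit}\label{sec:limit}

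\begin{proof}[Proof of Theorem \ref{thm:main} under \eqref{eq:width}]
Let $(\chi_\infty,q_\infty,a_\infty,s_\infty)$ be the limit of the bounded sequence $(\chi,q,a,s)$ along any convergent subsequence. Put $\lambda=(a_\infty+1/\chi_\infty)/\beta$. By \eqref{eq:Q} we have $\lambda>d_+$, and along the subsequence
\[
\tau(Q)\to G(\lambda)/\beta,\qquad\tau(Q^2)\to-G'(\lambda)/\beta^2 .
\]
Lemma \ref{lem:spectral} with $M=I$ now gives $G(\lambda)=\beta\chi_\infty$ and $s_\infty=q_\infty\big(\chi_\infty^{-2}+\beta^2/G'(\lambda)\big)$. By the definition of $R$ and by \eqref{eq:Rprime}, these say
\[
a_\infty=\beta R(\beta(1-q_\infty)),\qquad s_\infty=\beta^2q_\infty R'(\beta(1-q_\infty))\ge0 .
\]
By Lemma \ref{lem:gauss} and L\'evy's continuity theorem, $h_i+y_i$ converges in law to $\mathsf H+\sqrt{s_\infty}\,\mathsf G$. Since $q=\bE[m_i^2]$, Lemma \ref{lem:tap} yields
\[
q_\infty=\E\tanh^2(\mathsf H+\sqrt{s_\infty}\,\mathsf G).
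\]
So $q_\infty$ solves \eqref{eq:fixed}, and it is the unique solution $q_*$. As the subsequence was arbitrary, $a\to a_*:=\beta R(\beta(1-q_*))$.

Let $r_n=n^{-1/2}\|m-\tanh(h+\beta Jm-a_*m)\|_2$. Since $\tanh$ is $1$-Lipschitz, Lemma \ref{lem:tap} gives
\[
\E r_n\le|a-a_*|+\cO(n^{-1/4})\to0 .
\]
By Lemma \ref{lem:lip} and $\|m\|_2\le\sqrt n$, the function $O\mapsto r_n$ is $\cO(1)$-Lipschitz. Hence $r_n\to0$ almost surely, by \eqref{eq:haar}.
\end{proof}

\subsection{Outlying eigenvalues}\label{sec:outliers}

\begin{proof}[Proof of Theorem \ref{thm:main} in general]
Choose $d_0<d_-$ with $\beta(d_+-d_0)<1$, and obtain $J_0$ from $J$ by replacing each $d_i$ with $\max(d_i,d_0)$. Then $J_0$ satisfies \eqref{eq:width} and Assumption \ref{as}, with the same $\mu_D$. Let $\av\cdot_0$ and $m_0$ be its Gibbs average and magnetization. By Section \ref{sec:limit}, \eqref{eq:main} holds for $(J_0,m_0)$.

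The spectral matrix $P=J_0-J$ satisfies $P\succeq0$ and $\tau(P)\to0$. Set $\varepsilon_n=\av{\sigma^\top P\sigma}_0/n$. Lemma \ref{lem:spectral} for the model $J_0$ gives
\[
\E\varepsilon_n=\chi_P+q_P=\cO\big(\tau(P)+n^{-1/2}\big).
\]
By Lemma \ref{lem:lip} and \eqref{eq:haar}, $\varepsilon_n\to0$ almost surely.

The density of $\av\cdot$ with respect to $\av\cdot_0$ is $e^{-\beta\sigma^\top P\sigma/2}/\av{e^{-\beta\sigma^\top P\sigma/2}}_0$, which is at most $e^{\beta n\varepsilon_n/2}$ by Jensen's inequality. Using Jensen's inequality again, and \eqref{eq:gibbs} for $J_0$, we get for every $\theta\in\R^n$
\[
\theta^\top(m-m_0)\le\log\av{e^{\theta^\top(\sigma-m_0)}}\le\frac{\beta n\varepsilon_n}2+\frac{\|\theta\|_2^2}{2\kappa}.
\]
Taking $\theta=\kappa(m-m_0)$ shows $\|m-m_0\|_2^2\le\beta n\varepsilon_n/\kappa$. Also $\|Pm_0\|_2^2\le\|P\|_\op\,m_0^\top Pm_0\le\|P\|_\op\,n\varepsilon_n$. Thus both $m-m_0$ and $Jm-J_0m_0=J(m-m_0)-Pm_0$ have norm $o(\sqrt n)$ almost surely, and \eqref{eq:main} passes from $(J_0,m_0)$ to $(J,m)$.
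\end{proof}

\section{Concentration of the overlaps}\label{sec:conc}

For an antisymmetric matrix $A$, let $\partial_Af=\frac{d}{dt}f(Oe^{-tA})\big|_{t=0}$, with $\sigma$ held fixed. Invariance of Haar measure gives $\E\,\partial_AF=0$ for every smooth $F$ on $\SO(n)$. A spectral matrix satisfies $\partial_AM=AM-MA$. Since $\sigma^\top A\sigma=0$, we get $\partial_AH=\beta\sigma^\top AJ\sigma=\sigma^\top AW\sigma$, and therefore
\begin{equation}\label{eq:dgibbs}
\partial_A\av f=\av{\partial_Af}+\av{\bar f\;\sigma^\top AW\sigma}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:lip}]
Let $f$ be either $\theta^\top\sigma/\sqrt n$ for a fixed unit vector $\theta$, or $\sigma^\top M\sigma/n$. In both cases $|\partial_Af|\le K\|A\|_\Fr$. By \eqref{eq:gibbs}, $\Var f\le K/n$ and $\Var(\sigma^\top AW\sigma)\le Kn\|A\|_\Fr^2$. Cauchy--Schwarz in \eqref{eq:dgibbs} then gives $|\partial_A\av f|\le K\|A\|_\Fr$, uniformly in $\theta$. This proves the lemma, because geodesic distance on $\SO(n)$ is at most $\pi/2$ times Frobenius distance.
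\end{proof}

\begin{Lemma}\label{lem:overlap}
For each spectral matrix $M$,
\[
\frac1n\bs^\top M\sigma\approx\chi_M,\qquad\frac1nm^\top M\sigma\approx q_M,\qquad M_{ii}\approx\tau(M).
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:gibbs}, $\sigma^\top M\sigma/n$ and $m^\top M\sigma/n$ have Gibbs variance $\cO(1/n)$. Their Gibbs means are $\cO(1)$-Lipschitz in $O$ by Lemma \ref{lem:lip}, so these means have variance $\cO(1/n)$ by \eqref{eq:haar}. Their expectations are $\chi_M+q_M$ and $q_M$, which gives the first two claims. For each $i$, the entry $M_{ii}$ is $2\|M\|_\op$-Lipschitz with mean $\tau(M)$, which gives the third.
\end{proof}

\section{Integration by parts on the orthogonal group}\label{sec:ibp}

Write $\partial_{ij}$ for $\partial_A$ with $A=e_ie_j^\top-e_je_i^\top$, and set $X_{ij}=\partial_{ij}H=\sigma_iw_j-\sigma_jw_i$. Given functions $u_i(O,\sigma)$, $1\le i\le n$, that are smooth in $O$, define
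\[
L_xu_i=\frac1n\sum_{j=1}^nx_j\,\partial_{ij}u_i\qquad\text{for }x=\bs\text{ and }x=m .
\]
These are first-order operators, so they obey the chain rule.

We record two estimates. First, $\sum_jx_jX_{ij}=\sigma_i\,x^\top W\sigma-w_i\,x^\top\sigma$. The two overlaps here do not depend on $i$, and $n^{-1}\sum_iw_i^2\le1$. So Lemma \ref{lem:overlap} and \eqref{eq:values} give
\begin{equation}\label{eq:score}
\frac1n\sum_j\bs_jX_{ij}\approx-\chi w_i,\qquad\frac1n\sum_jm_jX_{ij}\approx\chi s\,\sigma_i-qw_i .
\end{equation}
Second, if a matrix $B$ depends only on $O$ and $\|B\|_\Fr^2=\cO(n^2)$, then
\begin{equation}\label{eq:quenched}
\frac1n\sum_j\bs_jB_{ij}\approx0,
\end{equation}
since the mean square of the left side is $n^{-3}\E\Tr(BCB^\top)$ and $\|C\|_\op\le1/\kappa$. This applies to $B=\av X$, as $\|X\|_\Fr^2\le4n^2$.

\begin{Lemma}\label{lem:ibp}
If $\bE|u_i|^2=\cO(1)$, then
\begin{equation}\label{eq:ibp1}
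\bE[L_{\bs}u_i]\approx\chi\,\bE[\bar w_iu_i].
\end{equation}
If, in addition, the $u_i$ do not depend on $\sigma$, then
\begin{equation}\label{eq:ibp2}
\bE[L_mu_i]\approx\chi\,\bE[y_iu_i].
\end{equation}
\end{Lemma}

\begin{proof}
Let $\zeta_i=n^{-1}\sum_j\bs_j\bar X_{ij}$. By \eqref{eq:score} and \eqref{eq:quenched}, $\zeta_i\approx-\chi w_i$. Formula \eqref{eq:dgibbs} gives $\partial_{ij}m_j=\av{\bs_j\bar X_{ij}}$, and then
\[
\partial_{ij}\av{u_i\bs_j}=\av{\bs_j\partial_{ij}u_i}-\av{u_i}\,\partial_{ij}m_j+\av{u_i\bs_j\bar X_{ij}}=\av{\bs_j\partial_{ij}u_i}+\av{\bar u_i\bs_j\bar X_{ij}}.
\]
The left side has expectation zero. Averaging over $i$ and $j$,
\[
\bE[L_{\bs}u_i]=-\bE[\bar u_i\zeta_i]\approx\chi\,\bE[\bar u_iw_i]=\chi\,\bE[u_i\bar w_i].
\]
If $u_i$ does not depend on $\sigma$, we average the identity $\E\,\partial_{ij}(u_im_j)=0$ instead. This gives $\bE[L_mu_i]=-\bE[u_i\zeta_i]\approx\chi\,\bE[u_iw_i]=\chi\,\bE[u_iy_i]$.
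\end{proof}

To use these identities, we need the action of $L_{\bs}$ and $L_m$ on the vectors $M\sigma$ and $Mm$.

\begin{Lemma}\label{lem:deriv}
For each spectral matrix $M$,
\begin{align}
L_{\bs}(M\sigma)_i&\approx\chi_M-\chi\tau(M),\label{eq:d1}\\
L_{\bs}(Mm)_i&\approx0,\label{eq:d2}\\
L_m(Mm)_i&\approx q_M-q\tau(M)+\av{(M\bs)_i(\chi s\,\sigma_i-qw_i)}.\label{eq:d3}
\end{align}
\end{Lemma}

\begin{proof}
From $\partial_AM=AM-MA$ we compute
\begin{equation}\label{eq:explicit}
\partial_{ij}(M\sigma)_i=(M\sigma)_j-M_{ii}\sigma_j+M_{ij}\sigma_i-\delta_{ij}(M\sigma)_i .
\end{equation}
The last two terms contribute $n^{-1}[\sigma_i(Mx)_i-x_i(M\sigma)_i]$ to $L_x(M\sigma)_i$. This has mean square $\cO(n^{-2})$, since the entries of $x$ are bounded by $2$. Hence $L_x(M\sigma)_i\approx n^{-1}(x^\top M\sigma-M_{ii}\,x^\top\sigma)$. Lemma \ref{lem:overlap} now gives \eqref{eq:d1}, and also
\begin{equation}\label{eq:d4}
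L_m(M\sigma)_i\approx q_M-q\tau(M).
\end{equation}
Next, by \eqref{eq:dgibbs} and \eqref{eq:gibbs},
\begin{equation}\label{eq:dm}
\partial_{ij}(Mm)_i=\av{\partial_{ij}(M\sigma)_i}+\av{(M\bs)_iX_{ij}},\qquad\text{and}\qquad\av{(M\bs)_if}^2\le K\av{f^2}\ \text{ for all }f .
\end{equation}
Together with \eqref{eq:explicit} and $\|X\|_\Fr^2\le4n^2$, this shows $\sum_{i,j}(\partial_{ij}(Mm)_i)^2=\cO(n^2)$. So \eqref{eq:d2} is a case of \eqref{eq:quenched}. For \eqref{eq:d3}, multiply the identity in \eqref{eq:dm} by $m_j/n$ and sum over $j$. Apply \eqref{eq:d4} to the first term and \eqref{eq:score} to the second, bounding the latter error by the inequality in \eqref{eq:dm}.
\end{proof}

\section{Resolvent identities}\label{sec:spectral}

\begin{proof}[Proof of Lemma \ref{lem:spectral}]
Take $u=M\sigma$ in \eqref{eq:ibp1}. By \eqref{eq:d1},
\begin{equation}\label{eq:ward}
\chi_M-\chi\tau(M)\approx\chi\,\chi_{MW}.
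\end{equation}
Since $I-\chi W=\chi Q^{-1}$, this says $\chi_{MQ^{-1}}\approx\tau(M)$. Replacing $M$ by $MQ$ proves the first claim.

Now take $u=Mm$ in \eqref{eq:ibp2}. By \eqref{eq:d3},
\[
q_M-q\tau(M)+\chi s\,\chi_M-q\,\chi_{MW}\approx\chi\,q_{MW}.
\]
By \eqref{eq:ward}, $\tau(M)+\chi_{MW}\approx\chi_M/\chi$. Substituting this and dividing by $\chi$, we obtain
\[
q_{MQ^{-1}}\approx(q/\chi^2-s)\,\chi_M\approx(q/\chi^2-s)\,\tau(MQ).
\]
Replacing $M$ by $MQ$ proves the second claim.
\end{proof}

\section{Gaussian local fields}\label{sec:local}

The remaining two lemmas use the following Stein identity for the thermal fluctuation $\bar w_i=w_i-y_i$.

\begin{Lemma}\label{lem:stein}
Let $g=g(\sigma_i,h_i,w_i,m_i,y_i)$ be a smooth function. If $g$ and its partial derivatives $g_w,g_m,g_y$ in the last three arguments have mean square $\cO(1)$ under $\bE$, then
\[
\bE[\bar w_i\,g]\approx v\,\bE[g_w].
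\]
The error depends on $g$ only through these four mean squares.
\end{Lemma}

\begin{proof}
By \eqref{eq:d1} and \eqref{eq:values}, $L_{\bs}w_i\approx\chi v$. By \eqref{eq:d2}, $L_{\bs}m_i\approx0$ and $L_{\bs}y_i\approx0$. The chain rule and Cauchy--Schwarz give $\bE[L_{\bs}g]\approx\chi v\,\bE[g_w]$. Compare with \eqref{eq:ibp1} and divide by $\chi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tap}]
Let $T_i=\tanh(h_i+y_i)$, and for $t\in[0,1]$ define
\[
F(t)=\bE\big[(m_i-T_i)(\sigma_i-T_i)\,e^{-t\sigma_i\bar w_i}\big].
\]
Then $F(0)=\bE[(m_i-T_i)^2]$ is the quantity to be bounded.

We claim that $F(1)=0$. The identity $\sigma_i-\tanh x=\sigma_ie^{-\sigma_ix}/\cosh x$ gives
\[
\big\langle(\sigma_i-T_i)e^{-\sigma_i\bar w_i}\big\rangle=\frac{\av{\sigma_ie^{-\sigma_i(h_i+w_i)}}}{\cosh(h_i+y_i)} .
\]
Because $\sigma_i^2=1$, the function $H(\sigma)-\sigma_i(h_i+w_i)$ does not depend on $\sigma_i$. So the numerator vanishes on summing over $\sigma_i=\pm1$, and the claim follows.

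Apply Lemma \ref{lem:stein} to $g=\sigma_i(m_i-T_i)(\sigma_i-T_i)e^{-t\sigma_i(w_i-y_i)}$. This function and $g_w,g_m,g_y$ are bounded by $Ke^{|\bar w_i|}$. Since $\bar w_i=(We_i)^\top\bs$, \eqref{eq:gibbs} gives $\av{e^{2|\bar w_i|}}\le2e^{2/\kappa}$. Hence, uniformly in $t\in[0,1]$,
\[
F'(t)=-\bE[\bar w_i\,g]\approx-v\,\bE[g_w]=vt\,F(t).
\]
So $e^{-vt^2/2}F(t)$ has derivative $\cO(n^{-1/2})$, and $F(0)\approx e^{-v/2}F(1)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
For $|t|\le|\theta|$, let $u_i=e^{\ii(\theta h_i+ty_i)}$ and $\Phi(t)=\bE[u_i]$. All estimates below are uniform in $t$. By \eqref{eq:ibp2}, the chain rule, and \eqref{eq:d3} with $M=W$,
\[
\chi\,\bE[y_iu_i]\approx\ii t\,\bE[u_i\,L_my_i]\approx\ii t\Big((\chi s+qv)\Phi(t)+\bE\big[\bar w_i\,u_i(\chi s\,\sigma_i-qw_i)\big]\Big).
\]
Lemma \ref{lem:stein} applies to $g=u_i(\chi s\,\sigma_i-qw_i)$, because $\bE[w_i^2]\le1$. It shows that the last expectation is $\approx-qv\,\Phi(t)$. The terms containing $v$ cancel, leaving
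\[
\Phi'(t)=\ii\,\bE[y_iu_i]\approx-st\,\Phi(t).
\]
Integrating the derivative of $e^{st^2/2}\Phi(t)$ from $0$ to $\theta$ gives $\Phi(\theta)\approx e^{-s\theta^2/2}\Phi(0)$.
\end{proof}

All four lemmas are now established, and with them Theorem \ref{thm:main}.

\appendix

\section{Auxiliary lemmas}\label{app}

The proof below is the variance form of the argument in \cite{BB19}. It uses the Brascamp--Lieb inequality \cite{BL76}: if $z\in\R^n$ has density proportional to $e^{-V}$ with $\nabla^2V\succeq\kappa I$, then $\Var F(z)\le\kappa^{-1}\E\|\nabla F(z)\|_2^2$ for smooth $F$.

\begin{proof}[Proof of Lemma \ref{lem:poincare}]
Here $O$ is fixed. Let $S$ be the positive semidefinite square root of $\beta(J-(\min_id_i)I)$, so that $S^2\preceq(1-\kappa)I$. Draw $\sigma$ from the Gibbs measure and then $z\sim\mathcal N(S\sigma,I)$, and let $\E$, $\Var$ and $\Cov$ refer to this pair. Its joint density is proportional to $\exp(-\|z\|_2^2/2+(h+Sz)^\top\sigma)$. Thus the spins are independent given $z$, and $z$ has density proportional to $e^{-V}$ with
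\[
V(z)=\tfrac12\|z\|_2^2-\sum_k\log\cosh(h_k+(Sz)_k),\qquad\nabla^2V\succeq I-S^2\succeq\kappa I .
\]
The function $F(z)=\E[f\mid z]$ has gradient $S\Cov(\sigma,f\mid z)$. Given $z$, the spins are independent with variances at most $1$, so Bessel's inequality gives $\|\nabla F(z)\|_2^2\le(1-\kappa)\Var(f\mid z)$. Therefore
\[
\Var f=\E\Var(f\mid z)+\Var F(z)\le\frac1\kappa\,\E\Var(f\mid z)\le\frac1\kappa\sum_k\av{(\nabla_kf)^2},
\]
where the last step is the Efron--Stein inequality for the conditional product measure.
\end{proof}

The next fact is part of \cite[Proposition 1.2]{FW24}.

\begin{Lemma}\label{lem:unique}
There is $\beta_0=\beta_0(\mu_D)\in(0,1/(d_+-d_-))$ such that, for all $\beta\in(0,\beta_0)$ and all $\mu_H$, equation \eqref{eq:fixed} has at most one solution.
\end{Lemma}

\begin{proof}
The function $G(1/z)=\int z(1-zx)^{-1}\mu_D(dx)=z+\cO(z^2)$ extends analytically to a neighborhood of $0$. It has an analytic inverse $\psi(z)=z+\cO(z^2)$, so $R(z)=1/\psi(z)-1/z$ is analytic at $0$ as well. Hence, for $\beta$ below a threshold depending only on $\mu_D$, the map $x\mapsto\beta^2xR'(\beta(1-x))$ is $\frac12$-Lipschitz on $[0,1)$. The map $x\mapsto\E\tanh^2(\mathsf H+\sqrt x\,\mathsf G)$ is $1$-Lipschitz on $[0,\infty)$, by Gaussian integration by parts and the bound $|(\tanh^2)''|\le2$. Their composition is a contraction, so it has at most one fixed point.
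\end{proof}

\end{document}
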